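\documentclass[12pt]{article}
\usepackage[a4paper, margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{The Boundary of the Trapped Region in Spherical Gravitational Collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly which events lie on a closed trapped surface, round or not, when a spherical cloud of dust or viscous fluid collapses to a black hole. Inside the cloud, the boundary of this region is the hypersurface orthogonal to the Kodama vector through the sphere at which the surface of the cloud crosses its Schwarzschild radius. This hypersurface was known to be a past barrier, but was believed not to be sharp. We construct a smooth embedded trapped sphere through every event beyond it, by joining sections of ingoing light cones with thin, almost null necks. The result holds for arbitrary density profiles without shell crossings, and for any signature of the marginally trapped tube. Closed formulae are given for the three homogeneous dust models, and the Vaidya spacetime is treated as well.
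\end{abstract}

\section{Introduction}

A closed trapped surface is the standard local signal that gravitational collapse has become irreversible \cite{Penrose65}. It is therefore a basic problem to find where such surfaces occur, beginning with the homogeneous dust cloud of Oppenheimer, Snyder and Datt (OSD) \cite{OS} and its inhomogeneous Lema\^itre--Tolman--Bondi (LTB) generalisation. For the round spheres of symmetry the answer is well understood. The trapped ones are separated from the others by a marginally trapped tube (MTT), which may be spacelike, null or timelike \cite{Booth}. Chatterjee, Ghosh and Jaryal \cite{CGJ} followed this tube and the event horizon through a range of dust and viscous fluid models. They closed by noting that the boundary of the full trapped region $\mathscr T$, swept out by closed trapped surfaces of every shape, was unknown.

This boundary was considered by Hayward \cite{Hayward}. Eardley \cite{Eardley} conjectured that \emph{outer} trapped surfaces fill the whole black hole. Ben-Dov \cite{BenDov} proved this in the Vaidya spacetime, and also showed that surfaces with both expansions negative do not fill it. Bengtsson and Senovilla found that the latter can nevertheless enter the flat part of that spacetime \cite{BS09}. In \cite{BS11} they used the Kodama vector \cite{Kodama} to define a hypersurface $\Sigma$ below which no closed trapped surface can pass. Dotti \cite{Dotti} has recently extended this barrier method. For the bounded OSD model, Bengtsson, Jakobsson and Senovilla \cite{BJS} built axially symmetric trapped spheres through the centre, and suggested that these are the earliest possible. A gap remained between all these examples and $\Sigma$, and it has been argued that the boundary of $\mathscr T$ lies strictly to the future of $\Sigma$ \cite{BS11,Senovilla,ABS}.

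We close this gap, and the boundary turns out to be $\Sigma$ itself. More precisely, we (i) give a general existence theorem for embedded trapped spheres, which needs no field equations, (ii) deduce the exact trapped region for collapsing clouds with the anisotropic, viscous energy-momentum tensor of \cite{CGJ}, and (iii) evaluate it in the standard models. That $\Sigma$ is a barrier is due to \cite{BS11}, and we reprove it in the form needed here. The converse is new. It contradicts Corollary 10.2 of \cite{BS11}, a point we discuss in section \ref{sec6}.

The construction borrows several ideas. Thin tendrils along null geodesics were used for outer trapped surfaces in \cite{BenDov}. Joining nearly parallel sheets by many small catenoids is familiar from doublings of minimal surfaces \cite{KY}, and gaining radius through repeated tangential steps recalls \cite{Nadirashvili}. The necks are analysed in Penrose's plane wave limit \cite{Penrose76}.

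Section \ref{sec2} contains the definitions. Section \ref{sec3} sets up the collapse equations and states the two theorems. The trapped spheres are built in section \ref{sec4}. Section \ref{sec5} determines the trapped region and works out the examples, and section \ref{sec6} concludes. The junction with the vacuum exterior is treated in the Appendix.

\section{Trapped Surfaces and the Trapped Region}\label{sec2}

The signature is $(-,+,+,+)$ and $G_{ab}=T_{ab}$. For a spacelike $2$-surface $S$ with orthonormal tangent frame $E_1,E_2$, let $\vec H=\sum_i(\nabla_{E_i}E_i)^\perp$, where $\perp$ denotes the normal projection. The expansions along the future null normals are $\theta_{(\ell)}=-g(\vec H,\ell)$ and $\theta_{(n)}=-g(\vec H,n)$. The surface is \emph{trapped} if both are negative at every point, that is, if $\vec H$ is past-directed and timelike. Following \cite{BS11}, the \emph{trapped region} $\mathscr T$ is the union of all closed (compact, without boundary) embedded trapped surfaces. We shall use two elementary facts repeatedly.
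\begin{itemize}
\item[(a)] Trapping is an open condition on a surface and its first two derivatives. A compact trapped surface therefore stays trapped under $C^2$-small deformations, and $\mathscr T$ is open.
\item[(b)] If $Z$ is past-directed and causal, so is $Z^\perp$. Moreover $Z^\perp$ is timelike unless $Z$ is null and normal to $S$.
\end{itemize}
The second follows from $g(Z^\perp,Z^\perp)=g(Z,Z)-g(Z^\top,Z^\top)$, since $Z$ and $Z^\perp$ have the same scalar product with a timelike normal.

\section{Spherically Symmetric Collapse}\label{sec3}

\subsection{Surfaces in double null coordinates}

Away from the centre, a smooth spherically symmetric metric can be written as
\begin{equation}\label{null}
g=R(u,v)^2\left[-2A(u,v)\,du\,dv+d\Omega^2\right],\qquad d\Omega^2=d\theta^2+\sin^2\theta\,d\phi^2 ,
\end{equation}
with $A>0$ and with $u,v$ increasing to the future. The pair $(u,v)$ ranges over an open set $Q$, whose points represent round spheres. Such coordinates exist near any compact spacelike arc of spheres. Coordinate subscripts denote derivatives. We call the hypersurfaces $v=\text{const}$ \emph{cones}, and assume that they converge, $R_u<0$. A round sphere is then trapped exactly when $R_v<0$. A spacelike curve in $Q$ runs \emph{outwards} if $u$ decreases and $v$ increases along it.

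\begin{theorem}\label{thm1}
Let $\Gamma$ be a smooth compact spacelike arc in $Q$, running outwards from $p$ to $q$. Suppose that the round sphere $q$ is trapped, and that the derivative of $R$ along the future normal of $\Gamma$ is negative everywhere on $\Gamma$. Then through every point of the round sphere $p$ there passes a smooth embedded trapped surface diffeomorphic to $S^2$. Its projection to $Q$ can be confined to any given neighbourhood of $\Gamma$.
\end{theorem}

The proof uses surfaces which are locally graphs $u=u(x)$, $v=v(x)$ over the unit sphere. Let $\nabla$ and $\Delta$ refer to the unit sphere, and let $\gamma_{ij}=\Omega_{ij}-A(u_iv_j+u_jv_i)$, so that the induced metric is $R^2\gamma$. The bracket in \eqref{null} is a product metric, whose Lorentzian factor has Christoffel symbols $\Gamma^u_{uu}=A_u/A$ and $\Gamma^v_{vv}=A_v/A$. If $\vec H_0$ and $\operatorname{grad}_0$ refer to this product, then
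\begin{equation}\label{conformal}
R^2\vec H=\vec H_0-2(\operatorname{grad}_0\log R)^\perp .
\end{equation}
For a spacelike graph this gives
\begin{align}
R^2\vec H&=(\mathcal U\,\partial_u+\mathcal V\,\partial_v)^\perp ,\label{H}\\
\mathcal U&=\gamma^{ij}\Big(\nabla_i\nabla_ju+\frac{A_u}{A}u_iu_j\Big)+\frac{2R_v}{AR},\qquad
\mathcal V=\gamma^{ij}\Big(\nabla_i\nabla_jv+\frac{A_v}{A}v_iv_j\Big)+\frac{2R_u}{AR}.\nonumber
\end{align}
By (b), the graph is trapped wherever $\mathcal U<0$ and $\mathcal V<0$.

A graph with constant $v$ will be called a \emph{section} of a cone. For a section, $\gamma=\Omega$, the vector $\partial_u$ is normal, and $\mathcal V=2R_u/(AR)<0$. In the product metric, $\partial_v^\perp$ has squared norm $-A^2|\nabla u|^2$ and scalar product $-A$ with $\partial_u$. Hence the vector \eqref{H} has squared norm $-2A\mathcal V\,(\mathcal U+|\nabla u|^2R_u/R)$ and positive scalar product with $\partial_u$. So a section is trapped if and only if
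\begin{equation}\label{cone}
\Delta u-\kappa|\nabla u|^2+B<0,\qquad \kappa=-\partial_u\log(AR),\quad B=\frac{2R_v}{AR}.
\end{equation}
In terms of the coordinate $w=\int AR\,du$ along the cone, this condition reads
\begin{equation}\label{conew}
\Delta w+2R_v<0 .
\end{equation}

\subsection{The collapsing cloud}

We use the comoving description of \cite{CGJ},
\begin{equation}\label{comoving}
g=-e^{2\alpha}dt^2+e^{2\beta}dr^2+R(r,t)^2d\Omega^2 ,
\end{equation}
with dots and primes for derivatives in $t$ and $r$. The fluid has density $\rho$, pressures $p_r$ and $p_t$, viscosity coefficients $\eta_s$ and $\zeta$, and no heat flux. Its total radial stress is $P=p_r-\frac43\eta_s\sigma-\zeta\Theta$, where $\sigma$ and $\Theta$ are the shear and expansion scalars of the flow. For dust $P=0$. Put
\[
e_0=e^{-\alpha}\partial_t,\qquad e_1=e^{-\beta}\partial_r,\qquad U=e_0(R),\qquad W=e_1(R).
\]
The Misner--Sharp function $F$ is defined by the first of the relations
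\begin{equation}\label{einstein}
D:=W^2-U^2=1-\frac FR,\qquad F'=\rho R^2R',\qquad \dot F=-PR^2\dot R ,
\end{equation}
and the other two are Einstein equations. We make the following assumptions.
\begin{itemize}
\item[(H1)] The cloud occupies $0\le r\le r_b$, $t_i<t<t_s(r)$, where $t_i\ge-\infty$ and $t_s$ is continuous. The metric is smooth there, with a regular centre, and $R$ extends continuously by zero to $t=t_s(r)$.
\item[(H2)] The shells fall without crossing, $R'>0$ and (for $r>0$) $\dot R<0$. The radial null energy condition $\rho+P\ge0$ holds.
\item[(H3)] At $r=r_b$ the cloud is matched, with continuous first and second fundamental forms, to a Schwarzschild exterior of mass $M>0$ in the ingoing Eddington--Finkelstein chart. Its surface starts with $R>2M$.
\end{itemize}
The surface then crosses $R=2M$ at a unique time $t_H$, and a round sphere is trapped exactly when $D<0$.

We call the integral curves of $\operatorname{grad}R=-Ue_0+We_1$ \emph{Kodama curves}, since they are orthogonal to the Kodama vector $We_0-Ue_1$. They are the solutions of
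\begin{equation}\label{kodama}
\frac{dt}{dr}=e^{\beta-\alpha}\,\omega,\qquad \omega=-\frac UW\ge0 .
\end{equation}
This equation is regular at the centre and across the MTT. The Kodama curve \emph{from} a point is followed towards increasing $r$. Let $\Sigma$ be the hypersurface defined by the maximal solution of \eqref{kodama} with $t(r_b)=t_H$.

\begin{theorem}\label{thm2}
Assume {\rm(H1)--(H3)}. An event of the exterior belongs to $\mathscr T$ if and only if $R<2M$. An event of the cloud belongs to $\mathscr T$ if and only if the Kodama curve from it fails to reach $r=r_b$ at a time $t\le t_H$. The boundary of $\mathscr T$ is the union of $\Sigma$ and the exterior horizon $R=2M$. Every event of $\mathscr T$ lies on a smooth embedded trapped sphere.
\end{theorem}

In particular, if $\Sigma$ reaches the regular centre, it is a graph $t=t_\Sigma(r)$ and the trapped part of the cloud is precisely $t>t_\Sigma(r)$.

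\section{Construction of Trapped Spheres}\label{sec4}

We prove Theorem \ref{thm1} by moving from $q$ to $p$ in finitely many steps. Each step starts from a small trapped disc and closes it, using many rotated copies of a sphere obtained in the previous step. These copies intersect one another. The intersections are removed at the very end.

Throughout, $\xi$ is a fixed smooth non-increasing function, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

\subsection{Tame spheres}

Call a subset of $Q$ \emph{monotone} if $(u_1-u_2)(v_1-v_2)\le0$ for any two of its points. A \emph{tame sphere with root $p$} is a smooth trapped immersion $\iota$ of $S^2$, with a marked point $o$, such that:
\begin{itemize}
\item[(T1)] its projection to $Q$ is monotone and lies in $\{u\le u(p),\ v\ge v(p)\}$, and $o$ is the only point projecting to $p$;
\item[(T2)] there is a smooth function $h$ on $S^2$ for which $(\iota,h)$ is injective.
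\end{itemize}

\begin{lemma}\label{unfold}
If $\iota$ is a tame sphere, then a smooth embedded trapped sphere passes through $\iota(o)$.
\end{lemma}

\begin{proof}
By (T1) and compactness, a neighbourhood of $o$ contains no double points, so we may take $h=0$ near $o$. Deform $\iota$ by $(u,v)\mapsto(u+\delta h,\,v+\delta h)$, keeping the angles fixed. For small $\delta>0$ the result is a trapped immersion, by (a). If two points now have the same image, their original coordinates satisfy $u_1-u_2=v_1-v_2=\delta(h_2-h_1)$. Monotonicity forces $h_1=h_2$. The two points then had the same image under $\iota$, so they coincide by (T2).
\end{proof}

Let $\mathcal G\subset Q$ be the set of roots $p$ of tame spheres with the further property:
\begin{itemize}
\item[(T3)] near $o$ the surface is a section $u=u(\theta)$ of the cone $v=v(p)$, with $o$ at $\theta=0$ and $u$ non-increasing.
\end{itemize}
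These definitions are unaffected by increasing reparametrisations of $u$ and $v$. The set $\mathcal G$ is open, because small constant shifts of $(u,v)$ preserve trapping and (T1)--(T3). It contains every trapped round sphere $q$, as the section $u=u(q)+\delta(\cos\theta-1)$ shows for small $\delta>0$.

\subsection{Minima of sections}

The minimum of several trapped sections of a cone can be smoothed without loss of trapping.

\begin{lemma}\label{min}
Let a compact domain $O\subset S^2$ be covered by finitely many closed sets $O_j\subset O$. Let $u_j$ be smooth sections of one cone, defined and trapped on $O_j$. At each point let $\underline u$ be the least of the $u_j$ defined there. Suppose that $u_j>\underline u$ on the boundary of $O_j$ relative to $O$, for every $j$. Then for each $\delta>0$ there is a smooth trapped section $u$ over $O$ with $\underline u-\delta\le u\le\underline u$. It equals $u_j$ wherever all the other functions defined at the point exceed $u_j+\delta$.
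\end{lemma}

\begin{proof}
We use the coordinate $w$ and the regularised minimum (compare \cite[Lemma I.5.18]{Demailly})
\[
m_\lambda(w_1,\dots,w_n)=\int\min_j\,(w_j+\lambda z_j)\,\prod_j\varphi(z_j)\,dz_j .
\]
Here $\varphi\ge0$ is smooth and even, with support in $[-1,1]$ and integral one. The function $m_\lambda$ is smooth and concave, and lies between $\min w_j-\lambda$ and $\min w_j$. Its partial derivatives $c_j$ are non-negative and sum to one. An argument exceeding the minimum by more than $2\lambda$ can be omitted, and $m_\lambda(w_1)=w_1$.

Define $w$ at each point by applying $m_\lambda$ to the functions defined there. A minimising function is always defined in a relative neighbourhood of the point. By compactness, $w_j$ therefore exceeds the minimum by a fixed positive amount near the relative boundary of $O_j$. For small $\lambda$ it can be omitted there, and so $w$ is smooth.

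Concavity gives $\Delta w\le\sum_jc_j\Delta w_j$, and only indices with $|w_j-w|\le3\lambda$ contribute. Each $w_j$ satisfies \eqref{conew} with a uniform margin, and $R_v$ is continuous along the cone. Hence $w$ satisfies \eqref{conew} for small $\lambda$. The remaining assertions also hold for small $\lambda$.
\end{proof}

\subsection{An almost null neck}

Suppose that $A=1$ on a segment $I=\{v=0,\ -L\le u\le3L\}$ of $Q$, with $L>0$. On $I$ we have $\kappa=-R_u/R$, so $\kappa\ge\kappa_0>0$ in a neighbourhood of $I$. For a small parameter $\tau>0$ put
\[
\epsilon=e^{-L/\tau},\qquad a=\frac{2\epsilon}{\tau},\qquad \psi(y)=\xi(\tau y).
\]
Let $y(s)$ solve $y_{ss}=y-\psi_y/2$ with $y(0)=1$ and $y_s(0)=0$. This function is even, and
\[
y_s^2=y^2-\psi(y),\qquad \cosh s\le y\le e^{|s|}.
\]
Where $y\ge2/\tau$ we therefore have $\log y=|s|-b$, with a constant $b\in[0,\log2]$. Consider the surface of revolution
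\begin{equation}\label{neck}
u=L+\tau b-\tau s,\qquad v=-\frac{\epsilon^2}{2\tau}\int_s^\infty\psi(y(s'))\,ds',\qquad \theta=\epsilon\,y(s).
\end{equation}
The \emph{neck} is the part with $y\le2/\tau$, that is, $\theta\le a$. Along it $u$ decreases strictly, $v$ is non-decreasing, and $u=L+O(\tau|\log\tau|)$. Beyond its two boundary circles, \eqref{neck} continues as two sections,
\begin{align}
v&=0, & u&=-\tau\log\theta &&(s>0),\label{end1}\\
v&=-\nu, & u&=f(\theta):=2L+2\tau b+\tau\log\theta &&(s<0),\label{end2}
\end{align}
where $\nu>0$ is a constant of size $O(\epsilon^2/\tau^2)$.

\begin{lemma}\label{necklemma}
For all sufficiently small $\tau$, the neck is trapped.
\end{lemma}

\begin{proof}
Use the coordinates $(u,\hat v,y,\phi)$, where $v=\epsilon^2\hat v$ and $\theta=\epsilon y$. We compare $\epsilon^{-2}g$ with
\[
g_*=R(u,0)^2\left[-2\,du\,d\hat v+dy^2+y^2d\phi^2\right].
\]
We first compute in $g_*$, taking scalar products in the flat metric in brackets and listing $(u,\hat v,y)$ components. The tangent to the profile is $X_s=(-\tau,\ \psi/2\tau,\ y_s)$. Its squared norm is $\psi+y_s^2=y^2$, so $(s,\phi)$ are conformal coordinates. Hence
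\[
y^2\vec H_0=X_{ss}-y\,\partial_y=\Big(0,\ \frac{\psi_yy_s}{2\tau},\ -\frac{\psi_y}{2}\Big).
\]
Also $\operatorname{grad}_0\log R=\kappa\,\partial_{\hat v}$ and $\partial_{\hat v}^\perp=\partial_{\hat v}-\tau X_s/y^2$. By \eqref{conformal}, the vector $Z=y^2R^2\vec H$ is
\[
Z=\Big(-2\kappa\tau^2,\ \ \frac{\psi_yy_s}{2\tau}-2\kappa y^2+\kappa\psi,\ \ 2\kappa\tau y_s-\frac{\psi_y}{2}\Big).
\]
In its squared norm the terms in $\psi_yy_s$ cancel, leaving
\begin{equation}\label{margin}
-2Z^uZ^{\hat v}+(Z^y)^2=-4\kappa^2\tau^2y^2+\tfrac14\psi_y^2 .
\end{equation}
Now $|\psi_y|\le C\tau$, and $\psi_y$ vanishes unless $y\ge1/\tau$. Thus $|\psi_y|\le C\tau^2y$, and \eqref{margin} is at most $-3\kappa_0^2\tau^2y^2$ for small $\tau$. Since $1\le y\le2/\tau$, both $H^u$ and $g_*(\vec H,\vec H)$ are negative, with absolute values bounded below by a fixed power of $\tau$.

The true metric is
\[
\epsilon^{-2}g=R(u,\epsilon^2\hat v)^2\left[-2A(u,\epsilon^2\hat v)\,du\,d\hat v+dy^2+\epsilon^{-2}\sin^2(\epsilon y)\,d\phi^2\right].
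\]
On the neck $y\le2/\tau$ and $\hat v=O(\tau^{-2})$. Because $A(u,0)=1$, the components of this metric and their first derivatives differ from those of $g_*$ by $O(\epsilon^2\tau^{-c})$, for some fixed $c$. The quantities $H^u$ and $g(\vec H,\vec H)$ are polynomials in these data, in the first two derivatives of the parametrisation, and in the inverse determinants of the ambient and induced metrics. All of these are bounded by fixed powers of $1/\tau$. Passing from $g_*$ to $\epsilon^{-2}g$ therefore changes both quantities by $O(\epsilon^2\tau^{-c'})$. As $\epsilon=e^{-L/\tau}$ is smaller than every power of $\tau$, the neck stays spacelike and both quantities stay negative. So $\vec H$ is timelike and past-directed.
\end{proof}

\subsection{Closing a trapped disc}

\begin{proposition}\label{closing}
Let $\mathcal D$ be a smooth trapped disc of revolution with profile $(u,v,\theta)(s)$, $0\le s\le s_1$, whose centre $s=0$ projects to $p$. Suppose that $u_s<0\le v_s$ and $0<\theta<\pi$ for $s>0$, and that $v_s>0$ and $\theta_s>0$ at the rim $s=s_1$. If the rim projects to a point of $\mathcal G$, then there is a tame sphere with root $p$ which coincides with $\mathcal D$ near the centre.
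\end{proposition}

\begin{proof}
\emph{Step 1: bending the rim into a cone.} Near its rim, $\mathcal D$ is a graph $u(\theta),v(\theta)$. Any such graph with $u_\theta\le0\le v_\theta$ is spacelike. By \eqref{H} and (b), lowering $u_{\theta\theta}$ or $v_{\theta\theta}$ at fixed first-order data $(\theta,u,v,u_\theta,v_\theta)$ preserves trapping.

Fix such data and take $v_{\theta\theta}=0$. The graph is then trapped once $u_{\theta\theta}$ is negative enough. If $v_\theta>0$, this holds because $\partial_u^\perp$ is timelike. If $v_\theta=0$, it follows from \eqref{cone}. By (a), for any compact set of such data there is consequently a $\Lambda$ such that the conditions $u_{\theta\theta}\le-\Lambda$ and $v_{\theta\theta}\le0$ imply trapping.

Extend the disc beyond its rim in two stages. First lower the second derivatives smoothly until these conditions hold, over an interval so short that the first-order data hardly change. Then keep $u_{\theta\theta}$ constant, while $v_\theta$ decreases smoothly to zero and stays zero. Both intervals can be arbitrarily short. The extended disc is trapped and has $u_\theta<0$ on the new part. It ends in a \emph{collar} $\theta_2\le\theta\le\theta_3$, which is a section $u=u_0(\theta)$ of a cone and projects into the open set $\mathcal G$.

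Label this cone $v=0$, and reparametrise $u$ so that $A(u,0)=1$ near the collar. Choose $L>0$ small, shift $u$, and shorten the collar, so that
\begin{equation}\label{levels}
A=1\ \text{on } I,\qquad (0,0)\in\mathcal G,\qquad L<u_0<2L\ \text{on }[\theta_2,\theta_3].
\end{equation}
These choices are now fixed, and $\tau$ will be taken small.

\emph{Step 2: capping one end of the neck.} Take a tame sphere $S_c$ with root $(0,0)$ satisfying (T3). On a neighbourhood of its marked point it is a section $u_c(\theta)$ with $u_c(0)=0$. Its gradient vanishes at $\theta=0$, so $\Delta u_c+B<0$ there. Fix $\theta_0<1/2$ so small that:
\begin{itemize}
\item the cap $\theta\le2\theta_0$ lies in this neighbourhood, and $u_c\ge-L$ and $\Delta u_c+B<0$ on it;
\item no point of $S_c$ outside this neighbourhood projects to $\{v=0,\ u\ge u_c(2\theta_0)\}$.
\end{itemize}
The second requirement can be met by (T1) and compactness. Replace the cap by the section
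\begin{equation}\label{spike}
u=\big[1-\xi(\theta/\tau^2)\big]u_c(\theta)-\tau\,\xi(\theta/\theta_0)\log\theta,\qquad a\le\theta\le2\theta_0 .
\end{equation}
For small $\tau$ we have $4a<\tau^2$. So \eqref{spike} agrees with \eqref{end1} near $\theta=a$, and it joins $S_c$ smoothly at $\theta=2\theta_0$. Both of its terms are non-increasing, and its projection lies in $I$.

We check \eqref{cone}. Since $u_c=O(\theta^2)$, $\nabla u_c=O(\theta)$ and $\Delta\log\theta=O(1)$, the Laplacian of \eqref{spike} is bounded uniformly in $\tau$. For $\theta\le2\tau^2$ we have $|\nabla u|\ge\tau/\theta\ge1/(2\tau)$, and the term $-\kappa|\nabla u|^2$ dominates. For $\theta\ge2\tau^2$ we have $u-u_c=O(\tau|\log\tau|)$ and $\Delta(u-u_c)=O(\tau)$, so the inequality $\Delta u+B<0$ persists. Thus \eqref{spike} is trapped for small $\tau$.

The neck, the section \eqref{spike} and the rest of $S_c$ together form a smooth immersed trapped disc $\mathcal C$. Its boundary is the circle $(u,v,\theta)=(f(a),-\nu,a)$, and $u<f(a)$ in its interior. The neck and \eqref{spike} contain no double points of $\mathcal C$, by the monotonicity of $u$ and the choice of $\theta_0$. So (T2) for $S_c$ provides a smooth function $h_c$ on $\mathcal C$ which separates its double points. We scale it so that $|h_c|<1/2$.

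\emph{Step 3: continuing the collar to a sphere with holes.} First move the collar to the cone $v=-\nu$. To do this, subtract from $v$ the constant $\nu$ times a fixed function, which rises from $0$ to $1$ on an interval of the profile where $v_s>0$. For small $\tau$ the disc remains trapped, with $v_s\ge0$.

Choose a maximal set of points $x_1,\dots,x_n$ in $\{\theta\ge\theta_3\}$ with mutual distances at least $4a$ on the unit sphere. Let $d_i$ be the distance from $x_i$. By maximality, every point with $\theta\ge\theta_3$ has $d_i<4a$ for some $i$. Let
\[
O=\{\theta\ge\theta_2\}\setminus\bigcup_i\,\{d_i<a\}.
\]
On the cone $v=-\nu$, consider the section $u_0$ on $O_0=O\cap\{\theta\le\theta_3\}$, and the sections
\[
u_i=f(d_i)\quad\text{on}\quad O_i=O\cap\{d_i\le\tau^2\},\qquad i=1,\dots,n .
\]
The latter are trapped for small $\tau$ by \eqref{cone}, because $\Delta u_i=O(\tau)$ and $|\nabla u_i|\ge1/\tau$. As $\tau\to0$ we have $f(4a)\to L$ and $f(\tau^2)\to2L$. By \eqref{levels} we may therefore fix $\tau$ so small that, in addition to all earlier requirements,
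\begin{equation}\label{order}
f(4a)<\min u_0,\qquad \max u_0<f(\tau^2),\qquad \tau^2<\theta_3-\theta_2 .
\end{equation}

The hypothesis of Lemma \ref{min} now holds. At $\theta=\theta_3$, the function $u_0$ exceeds the $u_i$ belonging to the nearest point $x_i$. At $d_i=\tau^2$, the function $u_i$ exceeds $u_0$ if $\theta\le\theta_3$, and exceeds the nearest $u_j$ otherwise. Applying the lemma with small $\delta$, we obtain a smooth trapped section $u$ over $O$ with these properties:
\begin{itemize}
\item $u=u_0$ near $\theta=\theta_2$, where no other function is defined;
\item $u=f(d_i)$ for $d_i\le3a/2$, since $d_j\ge5a/2$ there for $j\ne i$;
\item $f(a)<u<u_0(\theta_2)$ in the interior of $O$.
\end{itemize}
Replace the collar by this section. We obtain a trapped sphere with $n$ holes, which we call $\mathcal P$. It is embedded: $u$ decreases strictly along the profile of the disc down to $u_0(\theta_2)$, and the rest is a graph with smaller $u$.

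\emph{Step 4: filling the holes.} Let $\mathcal C_i$ be the image of $\mathcal C$ under a rotation taking the north pole to $x_i$. By \eqref{end2} and the second property above, $\mathcal C_i$ joins smoothly to $\mathcal P$ along the $i$-th hole. The union is a smooth immersed trapped sphere.

Its projection runs successively along the profile of the disc, along $v=-\nu$, along the profile of the neck, along $v=0$ down to $(0,0)$, and then within the projection of $S_c$. Through these pieces $u$ is non-increasing and $v$ is non-decreasing. Only the centre of $\mathcal D$ has $u=u(p)$. This proves (T1).

For (T2), put $h=h_c+i$ on $\mathcal C_i$ and extend $h$ smoothly over $\mathcal P$. The interior of $\mathcal P$ has $u>f(a)$ and so meets no $\mathcal C_i$. Double points within one $\mathcal C_i$ are separated by $h_c$, and the ranges of $h$ on different $\mathcal C_i$ are disjoint.
\end{proof}

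Neither this proof nor that of Lemma \ref{unfold} alters the surface near the centre of $\mathcal D$. Both therefore apply also when that one point lies on a regular centre of symmetry, to which $u$ and $v$ extend continuously.

\subsection{Proof of Theorem \ref{thm1}}

Replace $Q$ by the given neighbourhood of $\Gamma$. We shall show that $p\in\mathcal G$. The theorem then follows from Lemma \ref{unfold} and rotational symmetry.

Let $Y$ be the tangent of $\Gamma$, so that $Y^u<0<Y^v$. The future normal is $(-Y^u,Y^v)$, and the hypothesis reads $R_vY^v<R_uY^u$. If we parametrise $\Gamma$ so that $Y^v=-R_u/(AR)$, this becomes $Y^u<-R_v/(AR)$. Multiplying $Y$ by a constant slightly less than one, we obtain a parametrisation $\Gamma(\lambda)$ with
\begin{equation}\label{Y}
Y^u+\frac{R_v}{AR}\le-c,\qquad Y^v+\frac{R_u}{AR}\le-c
\end{equation}
on the whole arc, for some $c>0$.

For a given $\lambda$, consider the graph $(u,v)=\Gamma(\lambda+1-\cos\theta)$ over a cap $\theta\le\theta_1$. It satisfies $\Delta u=2Y^u+O(\theta^2)$ and $\Delta v=2Y^v+O(\theta^2)$, uniformly in $\lambda$. In particular $\Delta v>0$ if $\theta_1$ is small. To arrange (T3), replace $v$ by the function $\tilde v$ given by
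\[
\tilde v(0)=v(0),\qquad \sin\theta\;\tilde v_\theta=\int_0^\theta\big[1-\xi(x/\delta)\big]\,(\Delta v)(x)\,\sin x\,dx .
\]
Then $\tilde v$ is constant near the pole, $0\le\tilde v_\theta\le v_\theta$, and $0\le\Delta\tilde v\le\Delta v$. Its Hessian is therefore bounded independently of $\delta$, and $\tilde v\to v$ in $C^1$ as $\delta\to0$.

For the graph $(u,\tilde v)$ the first derivatives are $O(\theta)$, so $\gamma$ differs from $\Omega$ by $O(\theta^2)$. Equations \eqref{H} and \eqref{Y} give
\[
\mathcal U\le-2c+C\theta^2,\qquad \mathcal V\le-2c+C\theta^2 ,
\]
with $C$ independent of $\lambda$ and $\delta$. There is thus a single $\theta_*>0$ such that all these discs are trapped when $\theta_1\le\theta_*$.

Suppose that $\Gamma(\lambda')\in\mathcal G$ and $0<\lambda'-\lambda\le1-\cos\theta_*$. Choose $\theta_1$ with $1-\cos\theta_1=\lambda'-\lambda$. For small $\delta$ the rim of the disc projects into the open set $\mathcal G$, and Proposition \ref{closing} applies. The resulting sphere satisfies (T3), so $\Gamma(\lambda)\in\mathcal G$. Starting from $q\in\mathcal G$, finitely many such steps give $p\in\mathcal G$. \qed

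\medskip
\noindent\emph{Remark.} Smoothness of the metric was needed only near the rims. Elsewhere it suffices that $A$ and $R$ have Lipschitz first derivatives. The rims can be chosen to avoid any finite set of interior points of $\Gamma$, so $\Gamma$ may cross finitely many junctions of this regularity.

\section{The Trapped Region for Dust and Viscous Fluids}\label{sec5}

We now prove Theorem \ref{thm2}. From \eqref{einstein}, the derivative of $D$ along a Kodama curve is
\begin{equation}\label{dD}
(\operatorname{grad}R)(D)=-R\,(PU^2+\rho W^2)+\frac{F}{R^2}D=-R(\rho+P)U^2+\Big(\frac F{R^2}-\rho R\Big)D .
\end{equation}
The first term on the right is non-positive. Hence each of the inequalities $D\le0$ and $D<0$, once it holds, persists outwards along the curve.

Divide the spacetime into three disjoint sets.
\begin{itemize}
\item $\mathscr E$ consists of the exterior events with $R>2M$, and the events of the cloud whose Kodama curve reaches $r_b$ before $t_H$.
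\item $\mathscr B$ consists of $\Sigma$ and the exterior horizon $R=2M$.
\item $\mathscr A$ consists of all other events.
\end{itemize}
By \eqref{dD}, $D>0$ on $\mathscr E$ and $D\ge0$ on $\mathscr B$.

An event of the cloud lies in $\mathscr A$ if and only if its Kodama curve contains a point with $D<0$. One direction has just been shown. For the other, if the curve reaches $r_b$ after $t_H$, then $D<0$ at its endpoint. If it never reaches $r_b$, then, since $t$ and $r$ are monotone and bounded along it, it converges to a point of $t=t_s(r)$, where $R=0$. But $dR/dr=e^\beta D/W$ along the curve, so $D<0$ somewhere on it.

By continuous dependence for \eqref{kodama}, the sets $\mathscr E$ and $\mathscr A$ are open, and $\mathscr B$ is the boundary of each. It remains to show that $\mathscr T=\mathscr A$.

\subsection{Every event beyond the barrier is trapped}

Let $p\in\mathscr A$. If the round sphere through $p$ is trapped, there is nothing to prove. This covers the exterior and the surface of the cloud. In the cloud the ingoing cones converge, since $U-W<0$. Null coordinates exist near any compact part of the cloud, including the centre: extend $e^{\beta-\alpha}$ to a bounded positive function, and label each radial light ray by the time at which it meets $r=0$.

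Suppose first that $p$ has $r>0$. Then $\omega(p)\le1$, while the Kodama curve from $p$ reaches a point with $r<r_b$ and $\omega>1$. For small $\delta>0$, the solution from $p$ of
\[
\frac{dt}{dr}=e^{\beta-\alpha}(\omega-\delta)
\]
therefore reaches a first point $q$ with $\omega=1+\delta/2$, still in $r<r_b$. Up to $q$ we have $|\omega-\delta|<1$, so this arc is spacelike. The derivative of $R$ along its future normal $e_0+(\omega-\delta)e_1$ is $-\delta W<0$, and the sphere $q$ is trapped. Theorem \ref{thm1} gives an embedded trapped sphere through $p$, and its proof shows that $p\in\mathcal G$.

Now let $p$ lie on the centre, at time $t_0$. Use the Cartesian coordinates $(x,y,z)$ associated with $(r,\theta,\phi)$, put $s^2=x^2+y^2$, and consider the disc
\[
t=t_0-Cs^2,\qquad z=-s^2,\qquad s\le s_1 .
\]
At $s=0$ its mean curvature vector is $-4Ce^{-2\beta}\partial_t$ plus a vector independent of $C$. So the disc is trapped for $C$ large and $s_1$ small. Along its profile, $\theta=\pi/2+\arctan s$ is increasing and $dt/dr=O(s)$, so $u_s<0<v_s$ for small $s_1$. Its rim lies in the open set $\mathscr A$, and hence projects into $\mathcal G$ by the previous paragraph. Proposition \ref{closing} and Lemma \ref{unfold} give an embedded trapped sphere through $p$. Thus $\mathscr A\subset\mathscr T$.

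\subsection{No other event is trapped}

This is the barrier argument of \cite{BS11}. Define a function $T$ on $\mathscr E$ as Schwarzschild time in the exterior, extended into the cloud so as to be constant on Kodama curves. It is smooth on each side of $r=r_b$. This includes the centre, because the right side of \eqref{kodama} is odd in $r$. Its level sets are spacelike, it increases to the future, and $T\to+\infty$ at $\mathscr B$.

The level sets have future unit normal $N=(We_0-Ue_1)/\sqrt D$ and radial unit tangent $E=\operatorname{grad}R/\sqrt D$. Their second fundamental form $K(X,X)=g(\nabla_XN,X)$ vanishes in the angular directions, since $N(R)=0$. In the radial direction we use the warped product identity $\operatorname{Ric}(E,N)=-(2/R)\operatorname{Hess}R\,(E,N)$, which gives
\begin{equation}\label{K}
K(E,E)=-\frac{\operatorname{Hess}R\,(E,N)}{\sqrt D}=\frac{R\,T_{ab}E^aN^b}{2\sqrt D}=-\frac{R(\rho+P)UW}{2D^{3/2}}\ge0 .
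\end{equation}
So $K\ge0$ in the cloud, at the centre by continuity, and $K=0$ in the exterior.

Suppose that a closed trapped surface $S$ meets $\mathscr E$. Then $T$ attains a minimum on $S\cap\mathscr E$. At that point $S$ is tangent to a level set, and
\begin{equation}\label{lap}
\Delta_ST=-|dT|\operatorname{tr}_SK+dT(\vec H)<0 ,
\end{equation}
because $\vec H$ is past-directed. This is impossible at a minimum. (A minimum on $r=r_b$ is excluded in the Appendix.) Hence $\mathscr T$ does not meet $\mathscr E$. Being open, it does not meet $\mathscr B=\partial\mathscr E$ either. This completes the proof of Theorem \ref{thm2}. \qed

\medskip
The argument applies equally to immersed surfaces. It follows that $\mathscr T$ is the same whether one admits all closed immersed surfaces or only embedded spheres. Also, the signature of the MTT played no role. Pressure anisotropy and viscosity move the boundary only through the metric functions in \eqref{kodama}.

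\subsection*{Examples}

(i) \emph{Marginally bound OSD collapse.} With the singularity at $t=0$ we have $R\propto r(-t)^{2/3}$ and $t_H=-4M/3$. Equation \eqref{kodama} reads $dt/dr=-\dot RR'$, and has the first integral $(-t)^{2/3}(1+2R^2/9t^2)$. The trapped part of the cloud is
\begin{equation}
(-t)^{2/3}\Big(1+\frac{2R^2}{9t^2}\Big)<(6M^2)^{1/3}.
\end{equation}
An observer at the centre enters the black hole at $t=-9M/2$, and the round MTT first appears at $t=-4M/3$ \cite{CGJ}. Closed trapped surfaces pass through this observer exactly when
\[
t>-\sqrt6\,M .
\]

(ii) \emph{Bounded OSD collapse.} In conformal time $0<\eta<\pi$ we have $R=m\cos^2(\eta/2)\sin\chi$, with $\chi\le\chi_0<\pi/2$. The surface crosses $R=2M$ at $\eta=\pi-2\chi_0$. Equation \eqref{kodama} becomes $d\eta/d\chi=\tan(\eta/2)\tan\chi$, and the trapped part of the cloud is
\begin{equation}
\sin^2(\eta/2)\cos\chi>\cos^3\chi_0 .
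\end{equation}
The corresponding equality is the barrier written down in \cite{BJS}, whose conformal time is ours plus $\pi$. That paper asks where the boundary of $\mathscr T$ meets the centre. The answer is
\[
\eta_*=2\arcsin\big(\cos^{3/2}\chi_0\big).
\]
This is always earlier than the first marginally trapped round sphere, whereas the surfaces tabulated in \cite{BJS} reach the centre later than it. For $\chi_0=\pi/3$ we get $\eta_*\approx0.72$. The MTT appears at $\eta\approx1.05$, and the best surface of \cite{BJS} reaches the centre at $\eta\approx1.22$.

(iii) \emph{Unbounded OSD collapse.} Here $R=m\sinh^2(\eta/2)\sinh\chi$ with $\eta<0$, and the surface crosses $R=2M$ at $\eta=-2\chi_0$. Now $d\eta/d\chi=-\coth(\eta/2)\tanh\chi$, and the trapped part of the cloud is
\begin{equation}
\cosh^2(\eta/2)\cosh\chi<\cosh^3\chi_0 .
\end{equation}

(iv) \emph{LTB collapse.} Here $\alpha=0$, $e^{2\beta}=R'^2/(1-k(r))$ and $\dot R^2=F(r)/R-k(r)$. For every profile satisfying (H1)--(H3), the boundary of $\mathscr T$ in the cloud is the solution of
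\begin{equation}
\frac{dt}{dr}=\frac{R'}{1-k}\sqrt{\frac FR-k}\,,\qquad t(r_b)=t_H .
\end{equation}

(v) \emph{Vaidya collapse.} The same proof covers the metric
\[
g=-D\,dv^2+2\,dv\,dR+R^2d\Omega^2,\qquad D=1-\frac{2m(v)}R .
\]
Let $m$ be smooth and non-decreasing, zero exactly for $v\le0$, and equal to $M$ for $v\ge v_1$. The cone $v=v_1$ replaces the surface of the cloud, and the Kodama curves solve $dR/dv=D$. Equations \eqref{dD} and \eqref{K} are replaced by
\[
\frac{dD}{dv}=-\frac{2m_v}{R}+\frac{2m}{R^2}D,\qquad K(E,E)=\frac{m_v}{RD^{3/2}}\ge0 .
\]
For the arc in Theorem \ref{thm1}, solve $dR/dv=D+\delta$ until $D=-\delta$. This arc is spacelike, and its future normal is $\partial_v-\delta\,\partial_R$. So the boundary of $\mathscr T$ is the solution of $dR/dv=D$ with $R(v_1)=2M$.

In the self-similar model, $m=\mu v$ for $0\le v\le v_1$, the mass function has corners. Let $R(u,v)$ solve $R_v=D/2$ with $R(u,0)=-u/2$. Then $g=2R_u\,du\,dv+R^2d\Omega^2$, and both $R$ and $R_u$ have Lipschitz first derivatives. So the Remark in section \ref{sec4} applies. Along a Kodama curve, $x=R/v$ obeys
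\[
v\frac{dx}{dv}=-\frac{x^2-x+2\mu}{x}.
\]
For $\mu>1/8$ the numerator has no zero. By scale invariance, a curve leaving the flat region at sufficiently small $R$ then reaches $x<2\mu$, where $D<0$, before $v=v_1$. Hence closed trapped surfaces enter the flat region for every $\mu>1/8$. They are known not to enter it for $\mu\le1/8$ \cite{Senovilla,ABS}, so this threshold is exact. The explicit examples of \cite{BS09,Senovilla} require $\mu>0.36$.

\section{Discussions}\label{sec6}

For dust and viscous clouds satisfying (H1)--(H3), the whole trapped region is obtained by integrating the single ordinary differential equation \eqref{kodama} inwards from the sphere where the surface crosses $R=2M$. The round MTT of \cite{CGJ} marks where the symmetry spheres become trapped. The hypersurface $\Sigma$ marks where closed trapped surfaces of any shape begin. Since $\Sigma$ is fixed by a final condition, it shares the teleological character of the event horizon.

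Our result, and in particular example (v), disagrees with the statement in \cite{BS11,Senovilla,ABS} that $\Sigma$ is not part of the boundary of $\mathscr T$ away from the event horizon. The reason given in \cite{ABS} is that a hypersurface with $K\ge0$ cannot be touched from the future by a trapped or marginally trapped surface. That is true, and is the content of \eqref{lap}. It does not follow that a neighbourhood of the hypersurface is free of trapped surfaces. For that one would need trapped surfaces approaching the boundary of $\mathscr T$ to have a smooth limit touching it. The trapping inequalities supply no such compactness. In our construction, the number of necks and their curvature are subject to no uniform bound as $\Sigma$ is approached.

Two questions remain open. First, our spheres are embedded and spacelike, as the definition of $\mathscr T$ requires, but Lemma \ref{unfold} separates their sheets in a timelike direction. They need not lie in a Cauchy slice, and we have not determined the region swept out by achronal trapped surfaces. Second, the construction uses rotations to copy surfaces, so an extension beyond spherical symmetry will need another way to keep the copies apart.

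\section*{Appendix: Junction Conditions}

We exclude a minimum of $T|_S$ at a point $z\in\mathscr E$ on the surface $r=r_b$. By (H3), in Gaussian coordinates based on that surface the metric is $C^1$, and smooth on each side. Surfaces crossing it are taken to be $C^2$ in these coordinates, so $\vec H$ is continuous and fact (a) holds.

Let $T_\pm$ be smooth local extensions of $T$ from the two sides. They agree on $r=r_b$. There both differentials annihilate the continuous vector $\operatorname{grad}R$, which is radial and spacelike, and hence transverse to the surface. So $dT_+=dT_-$ on the surface, and $T|_S$ has Lipschitz first derivatives near $z$.

Both $T_+|_S$ and $T_-|_S$ have a critical point at $z$. By \eqref{lap}, applied with the one-sided limits of $K$, both have negative Laplacian at $z$, and therefore nearby. Two functions with Lipschitz first derivatives have equal second derivatives almost everywhere on the set where they coincide. Hence $\Delta_ST<0$ almost everywhere near $z$. By the strong maximum principle \cite[Theorem 8.19]{GT}, a weakly superharmonic function with an interior minimum is constant. This contradicts the strict inequality.

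\end{document}
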